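# Discreteness of Time and Unitarity beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar field theory on the noncommutative cylinder has a discrete time variable, and its non-oscillating modes are known to spoil unitarity in the physical sector at one loop. We show, without perturbation theory, that the loss of probability is complete and does not need those modes. We take the ordered $\Phi^4$ interaction at any nonzero coupling and regularize space by a finite or infinite lattice. The amplitude for the field at a site to return to a bounded interval then decays exponentially in time, uniformly in the state and in the volume. Hence the theory has no vacuum or other stationary state, and the probability of finding a bounded number of physical quanta tends to zero. The estimate holds in any dimension and for every polynomial potential of even degree at least four. If the regulator on the cylinder is removed at fixed positive coupling, the zero mode is lost within three time steps.

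## 1 Introduction

Arguments from quantum gravity [1] and string theory [2] suggest that space-time coordinates may fail to commute at short distances. When time is one of these coordinates, the covariant Feynman rules violate unitarity [3]. On the noncommutative cylinder [4] time is discrete and energy is bounded, which might have removed the difficulty.

Chaichian, Demichev, Prešnajder and Tureanu [5] found that it does not. They ordered the $\Phi^4$ interaction so that the star-product drops out and only the discreteness of time remains. The free modes split into oscillating (physical) and exponentially growing (unphysical) ones. The latter add a term to the imaginary part of the one-loop amplitude for which no physical intermediate state accounts.

Later work gave reasons to hope that this can be avoided. Hamiltonian and time-ordered perturbation theory are formally unitary for time-space noncommutativity [6]. Quantum mechanics on the cylinder can be based on a unitary one-step evolution [7]. The discrete-time path integral of lattice $\Phi^4$ theory is exactly a unitary local circuit [8], and for a small time step it has no unphysical modes. However, a unitary theory of particles also needs a vacuum, and probability must remain among states with finitely many quanta. The existence of a vacuum in discrete time was raised as a question, for a different discretization, in [9].

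The closest results come from periodically driven systems. These are expected to heat indefinitely [10], but the general rigorous bounds concern the slowness of heating [11]. Thermalization has been proved for linear (Gaussian) lattice automata under hyperbolicity assumptions [12]. For one oscillator with a polynomial kick, Weickert [13] obtained continuous spectrum when the degree is odd and the linear term is large. Rudolph et al. [14] showed that the mean energy of a Trotterized quartic oscillator, started in the Fock vacuum, diverges doubly exponentially. A divergent mean may be due to rare events and does not imply loss of probability. In a field theory there is a further obstacle: the force on a site can be cancelled by its unbounded neighbours, and in infinite volume new degrees of freedom keep entering its past light cone.

In this letter we settle the question for the ordered interaction. All probability leaves the physical sector, for every initial state and every nonzero coupling, whether or not unphysical modes are present. The main tool is an uncertainty relation between four consecutive values of the field at one site, which holds whatever the other sites do.

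Section 2 defines the theory and the unitarity requirement. Section 3 contains the results and their proofs, and Section 4 discusses their scope.

## 2 Discrete-time field theory on the cylinder and on a lattice

On a cylinder of radius $\rho$, the relations $[\hat t,\hat x_\pm]=\pm\lambda\hat x_\pm$ restrict time to the values $n\lambda$. With $\eta=\lambda/\rho$ and dimensionless mass $\mu$, the ordered model of [4,5] is

$$
S=\eta\sum_n\int d\alpha\left[\frac{(\Phi_{n+1}-\Phi_n)^2}{2\eta^2}-\frac{(\partial_\alpha\Phi_n)^2}{2}-\frac{\mu^2\Phi_n^2}{2}-\frac{g}{4!}\Phi_n^4\right].\tag{1}
$$

To define it non-perturbatively, we replace the circle by $M\ge3$ points with spacing $h=2\pi/M$ and put $\phi=(h/\eta)^{1/2}\Phi$. Then

$$
S=-\sum_n\big[\phi_{n+1}\cdot\phi_n+U(\phi_n)\big],\qquad
U(\phi)=\sum_xV(\phi(x))+\frac12\sum_{x\ne y}\kappa_{xy}\phi(x)\phi(y),\tag{2}
$$

where

$$
\kappa_{x,x\pm1}=-\frac{\eta^2}{h^2},\qquad
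V(s)=\Big(\frac{\eta^2}{h^2}+\frac{\eta^2\mu^2}{2}-1\Big)s^2+\frac{g\eta^3}{4!\,h}s^4 .\tag{3}
$$

We treat all actions (2) with the following properties:

- The set of sites is finite or countable, and $\kappa$ is real and symmetric, with zero diagonal.
- Each site $x$ has at most $\Delta$ neighbours, meaning sites $y$ with $\kappa_{xy}\neq0$. For these, $0<\kappa_-\le|\kappa_{xy}|\le\kappa_+$.
- $V$ is a real polynomial of even degree $d\ge4$.

This includes (3) for every $g\ne0$, arbitrary real mass counterterms, and infinite lattices of any dimension. It also includes the $M$-point Laplacian with the exact eigenvalues $k^2$. Unless stated otherwise, the positive constants $C,c$ depend only on $V,\Delta,\kappa_\pm$ and may change from line to line.

Fields at equal times commute, and

$$
[\phi_n(x),\phi_{n+1}(y)]=i\delta_{xy},\qquad \phi_{n+1}(x)+\phi_{n-1}(x)=-V'(\phi_n(x))-J_n(x),\tag{4}
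$$

with $J_n(x)=\sum_y\kappa_{xy}\phi_n(y)$. More precisely, we take any Hilbert space on which self-adjoint fields $\phi_0,\phi_1$ obey the commutation relations in Weyl form. For real, finitely supported $f$ we write $\phi(f)=\sum_xf(x)\phi(x)$ and define the evolution by

$$
\phi_{n+1}(f)=-e^{iU(\phi_n)}\phi_{n-1}(f)\,e^{-iU(\phi_n)} .\tag{5}
$$

Only the finitely many terms of $U$ that involve the support of $f$ are kept. Every pair $\phi_n,\phi_{n+1}$ then obeys the Weyl relations, so all estimates may be shifted in time. On a finite lattice, (5) is generated by the unitary transfer matrix, with kernel proportional to $\exp\{-i\phi'\cdot\phi-\frac i2[U(\phi')+U(\phi)]\}$.

A *state* is a unit vector in such a Hilbert space. By the GNS construction, this covers every state described by density matrices in finite regions. We assume neither translation invariance nor an energy bound. We write $\mathbf 1(\cdot)$ for spectral projections and $Q^\perp=1-Q$.

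On the cylinder, a normalized real free mode $f$ with wave number $k$ has frequency given by

$$
4\sin^2(\lambda\omega/2)=\eta^2\big[4h^{-2}\sin^2(kh/2)+\mu^2\big].
$$

The modes with $0<\lambda\omega<\pi$ form the physical sector of [5], which we assume nonempty. All modes are physical if $\mu^2>0$ and $\eta^2(4h^{-2}+\mu^2)<4$. The number of quanta in a physical mode is

$$
N_n(f)=\frac{q^2+p^2-\cos(\lambda\omega)(qp+pq)}{2\sin\lambda\omega}-\frac12,\qquad q=\phi_n(f),\quad p=\phi_{n+1}(f).
$$

Let $N_n$ be the sum over the physical modes. The probability that stays in the physical sector is

$$
\mathcal P=\lim_{N\to\infty}\ \limsup_{n\to\infty}\ \mathrm{Prob}(N_n\le N).\tag{6}
$$

Unitarity in this sector requires $\mathcal P=1$. The requirement is weak, because (6) sums over all final states of the unphysical modes. It holds for $g=0$, where $N_n$ is conserved. It also holds in continuous time for $g>0$, where the conserved Hamiltonian has compact resolvent.

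## 3 Loss of unitarity in the physical sector

**Theorem 1.** *There are $C,\gamma>0$, depending only on $V,\Delta,\kappa_\pm$, such that for all sites $x$, all integers $n$ and all $R,R'\ge1$,*

$$
\big\|\mathbf 1(|\phi_n(x)|\le R')\,\mathbf 1(|\phi_0(x)|\le R)\big\|\le C\,(RR')^{1/72}e^{-\gamma|n|}.\tag{7}
$$

**Theorem 2.** *For every state, every finitely supported real $f\ne0$ and every $R$,*

$$
\mathrm{Prob}(|\phi_n(f)|\le R)\to0\qquad(n\to\infty).
$$

*The convergence is exponential if the fields $\phi_0(y)$, $y\in\operatorname{supp}f$, have finite second moments.*

**Corollary.** *In every state, and for $R\geq1$,*

$$
\sum_{n\in\mathbb Z}\mathrm{Prob}(|\phi_n(x)|\le R)\le C(1+\ln R).\tag{8}
$$

*No state is stationary. On the cylinder, $\mathcal P=0$ for every $g\ne0$ and all $M,\eta,\mu$.*

*Proof of the Corollary.* Put $Q_n=\mathbf 1(|\phi_n(x)|\le R)$. The squared norm of the map $\psi\mapsto(Q_n\psi)_n$ is the norm of the block matrix $(Q_mQ_n)$. By the Schur test it is at most $\sum_m\min(1,CR^{1/36}e^{-\gamma|m|})$, which gives (8).

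In a stationary state all terms of (8) would be equal, hence zero for every $R$. This is impossible.

Finally, $\mathbf 1(N_n(f)\le N)$ has finite rank in the Hilbert space of the mode $f$. Its product with $\mathbf 1(|\phi_n(f)|>R)$ therefore tends to zero in norm as $R\to\infty$, uniformly in $n$. Theorem 2 then gives $\mathrm{Prob}(N_n(f)\le N)\to0$, and $N_n\ge N_n(f)$. ∎

To prove Theorem 1, we first show that a field which has become large does not come back (Sections 3.1–3.3). We then show that it cannot stay small (Section 3.4), and combine the two facts in Section 3.5.

### 3.1 Two time steps

Let $f$ be a finitely supported unit vector, and let $w$ be a bounded function of finitely many $\phi_n(y)$. Put $Q_\pm=\mathbf 1(|\phi_{n\pm1}(f)|\le W_\pm)$.

Write $\phi_n=z+sf$ with $z\perp f$. By the Stone–von Neumann theorem we may take $\phi_{n-1}(f)=i\partial_s$, with $z$ as a parameter. By (5), $e^{-iU}Q_+wQ_-$ is the operator $e^{-iU}w$ between two momentum cutoffs. The Hilbert–Schmidt norm of its kernel in momentum space gives

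$$
\|Q_+wQ_-\|\le\frac{\sqrt{W_+W_-}}{\pi}\sup_{z,\ |\xi|\le W_++W_-}\left|\int w(z+sf)\,e^{-i[U(z+sf)+\xi s]}\,ds\right|.\tag{9}
$$

A non-integrable $w$ is treated as a strong limit of truncations. All bounds below are uniform in the truncation.

Van der Corput's lemma [15] bounds $|\int_Ie^{iF}|$, on any interval $I$, by $3/\Lambda$ if $F'$ is monotone and $|F'|\ge\Lambda$. It gives the bound $8/\sqrt\Lambda$ if $|F''|\ge\Lambda$. Let $w$ be the indicator of a set that meets each line parallel to $f$ in a bounded number of intervals. Since $U$ is a polynomial of bounded degree in $s$, we obtain

$$
\|Q_+wQ_-\|\le C\sqrt{W_+W_-}/\Lambda\quad\text{if }|\partial_fU|\ge\Lambda\ge2(W_++W_-)\text{ on the set},\tag{10}
$$

$$
\|Q_+wQ_-\|\le C\sqrt{W_+W_-/\Lambda}\quad\text{if }|\partial_f^2U|\ge\Lambda\text{ on the set}.\tag{11}
$$

The degree of $V$ is even and at least four. Hence, with $\sigma$ the sign of its leading coefficient,

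$$
\sigma\,\partial_f^2U\ge c\sum_yf(y)^2\phi(y)^2-C.\tag{12}
$$

We shall also use the following inequality, valid for $0\le w\le1$ and any unit vector $\chi$:

$$
\|w^{1/2}\chi\|\le2\|Q_+^\perp\chi\|+2\|Q_-^\perp\chi\|+\|Q_+wQ_-\|^{1/2}.\tag{13}
$$

To see it, take the expectation of $w=Q_+wQ_-+Q_+^\perp w+wQ_-^\perp-Q_+^\perp wQ_-^\perp$. With $v=\|w^{1/2}\chi\|$ and $v_\pm=\|Q_\pm^\perp\chi\|$, this gives $v^2\le\|Q_+wQ_-\|+(v_++v_-)v+v_+v_-$, and (13) follows.

### 3.2 Three time steps

Fix a site $x$ and write $q_n=\phi_n(x)$, $J_n=J_n(x)$ and $u_n=V'(q_n)+J_n$.

For a quartic potential, (11) only says, roughly, that $|q_{n-1}q_{n+1}|\gtrsim q_n^2$. This allows the field to remain large and constant. The next lemma supplies the missing gain. It uses the fact that $J_1,J_2$ commute with $q_1,q_2$, while their own commutator is a bounded number:

$$
[J_1,J_2]=i\beta,\qquad \beta=\sum_y\kappa_{xy}^2\le\Delta\kappa_+^2 .
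$$

**Lemma 1.** *Let $\Pi_i=\mathbf 1(|q_i|\ge r_i,\ |u_i|\le W_i)$, with $W_i\ge1$ and $r_i$ larger than a constant. Then*

$$
\|\Pi_2\Pi_1\|\le C\sqrt{W_1W_2}/(r_1r_2).\tag{14}
$$

*Proof.* The function $\theta(t)=\int_{-1}^1e^{ipt}dp=2\sin t/t$ is square integrable and exceeds $1$ on $[-1,1]$. So it suffices to bound $\Theta\Pi_1$, where $\Theta=\mathbf 1(|q_2|\ge r_2)\,\theta(u_2/W_2)$.

Let $D_k=\mathbf 1(k\le J_1<k+1)$, $k\in\mathbb Z$. These projections commute with $\Pi_1$. The operator $\Theta$ is a superposition of functions of $q_2$ multiplied by $e^{ipJ_2/W_2}$ with $|p|\le1$, so it shifts $J_1$ by at most $\beta$. The vectors $\Theta\Pi_1D_kv$ thus lie in spectral intervals of $J_1$ with bounded overlap, and

$$
\|\Theta\Pi_1v\|^2\le C\sum_k\|\Theta\Pi_1D_kv\|^2 .
$$

On the range of $\Pi_1D_k$, the variable $q_1$ lies in the set

$$
E_k=\{s:\ |s|\ge r_1,\ |V'(s)+k|\le W_1+1\}.
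$$

Since $|V''(s)|\ge cs^2$ for large $|s|$, we have $|E_k|\le CW_1/r_1^2$. In the product $\Theta\,\mathbf 1(q_1\in E_k)$ we may treat $J_2$ as a number, and $q_1,q_2$ are canonically conjugate. The Hilbert–Schmidt bound gives

$$
\|\Theta\,\mathbf 1(q_1\in E_k)\|^2\le\frac{|E_k|}{2\pi}\sup_J\int_{|s|\ge r_2}\theta\Big(\frac{V'(s)+J}{W_2}\Big)^2ds\le C\,\frac{W_1W_2}{r_1^2r_2^2}.
$$

Summing over $k$ proves (14). ∎

Let $P_{n,0}=\mathbf 1(|q_n|\le1)$, and $P_{n,j}=\mathbf 1(2^{j-1}<|q_n|\le2^j)$ for $j\ge1$. Put $a=1/72$ and $b=1/576$.

**Lemma 2.** *For $m\ge2$ and all $j_0,\dots,j_m\geq0$,*

$$
\|P_{m,j_m}\cdots P_{0,j_0}\|\le C^m\,2^{\,a(j_0+j_m-j_{m-1})-b(j_1+\dots+j_{m-1})}.\tag{15}
$$

*Proof.* Write $P_i=P_{i,j_i}$. From (11) and (12),

$$
\|P_2P_1P_0\|\le C\,2^{(j_0+j_2-2j_1)/2}.\tag{16}
$$

Put $s=j_1+j_2$. We claim that

$$
\|P_3P_2P_1P_0\|\le C\,2^{-s/32}\qquad\text{if }j_0+j_3\le9s/8.\tag{17}
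$$

We may assume that $s$ is large. If $j_2\le s/4$, the exponent in (16) is at most $-s/16$. If $j_1\le s/4$, the same argument applies to $P_3P_2P_1$.

Otherwise $s/4<j_1,j_2<3s/4$. Set

$$
W_1=2^{2+\max(j_0,j_2)+s/32},\qquad W_2=2^{2+\max(j_1,j_3)+s/32},\qquad T_i=\mathbf 1(|u_i|\le W_i).
$$

Since $T_i$ commutes with $P_i$,

$$
\|P_3P_2P_1P_0\|\le\|P_2(P_1T_1^\perp)P_0\|+\|P_3(P_2T_2^\perp)P_1\|+\|(P_2T_2)(P_1T_1)\|.
$$

By (10), the first two terms are at most $C2^{-s/32}$. Also $\max(j_0,j_2)+\max(j_1,j_3)\le9s/8+3s/4$, so $\sqrt{W_1W_2}\le4\cdot2^{31s/32}$. Lemma 1 with $r_i=2^{j_i-1}$ then bounds the third term by $C2^{-s/32}$. This proves (17).

All these norms are also at most one. Therefore, for all indices,

$$
\|P_2P_1P_0\|\le C2^{(j_0+j_2-2j_1)/36},\qquad \|P_3P_2P_1P_0\|\le C2^{(j_0+j_3)/36-(j_1+j_2)/32}.
$$

Cover the product in (15) by blocks of four factors ending at the times $m,m-2,\dots$. If $m$ is even, the last block is $P_2P_1P_0$. Alternate blocks are disjoint, so the square of the norm is at most the product of the norms of all the blocks.

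In the resulting exponent, $j_0$ and $j_m$ have coefficient $1/36=2a$. The coefficient of $j_{m-1}$ is at most $-1/32=-2(a+b)$. Every other coefficient is at most $1/36-1/32=-2b$. ∎

### 3.3 Excursions to large fields

For integer $t\geq0$ let $Q_n(t)=\mathbf 1(|q_n|\le2^t)$. Fix $t_*\ge1$ such that $C\sum_{j>t_*}2^{-bj}\le1/2$, with the constant $C$ of (15). Put $L_n=Q_n(t_*)$ and $H_n=L_n^\perp$. Summing (15) gives

$$
\|Q_m(t_1)H_{m-1}\cdots H_1Q_0(t_0)\|\le C\,2^{a(t_0+t_1)-m}\qquad(m\ge1).\tag{18}
$$

If one $H_n$ is replaced by $Q_n^\perp(t)$ with $t\ge t_*$, the bound gains a factor $2^{-bt}$.

Consider $Q_m(t_0)Q_n^\perp(t)Q_0(t_0)$, with $0<n<m$ and $t,t_0\ge t_*$. Insert $1=L+H$ at successive times on both sides of $n$, stopping on each side at the first $L$. Each term is labelled by the stopping times $l<n<l'$, where $l=0$ or $l'=m$ if no $L$ occurs.

By (18), the part between $l$ and $l'$ has norm at most $C2^{-bt-(l'-l)}$. There is an extra factor $2^{at_0}$ if $l=0$, and another if $l'=m$. Summation yields

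$$
\|Q_m(t_0)Q_n^\perp(t)Q_0(t_0)\|\le C2^{-bt}\qquad\text{if }n\ge t_0,\ \ m-n\ge t_0.\tag{19}
$$

Now let $F(m)$ be the supremum of $\|L_mL_0\|$ over all sites, lattices and representations with the given $V,\Delta,\kappa_\pm$. Put

$$
G(n)=\sum_{l=0}^n2^{l-n}F(l).
$$

Apply the same expansion to $L_{n+m}H_nL_0$, this time keeping the outer factors $L_{n+m}L_{l'}$ and $L_lL_0$. Adding the term $L_{n+m}L_nL_0$, we find

$$
F(n+m)\le C\,G(n)G(m)\qquad(n,m\ge1).\tag{20}
$$

### 3.4 The field cannot remain bounded

Call a unit vector $\chi$ *$(\varepsilon,R)$-confined at $y$* during a time interval if $\|\mathbf 1(|\phi_n(y)|>R)\chi\|\le\varepsilon$ throughout that interval.

**Lemma 3.** *There is $\varepsilon_*>0$, depending only on $V,\Delta,\kappa_\pm$, with the following property. For every $R_0$ there is $T$, depending only on these data and $R_0$, such that no unit vector is $(\varepsilon_*,R_0)$-confined at a site during $T$ consecutive times.*

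*Proof.* **(a) Confinement implies a universal tail.** Let $\chi$ be $(\varepsilon,R_0)$-confined at $y$. Choose $t_0\ge t_*$ with $2^{t_0}\ge R_0$, and let $n$ be at least $t_0$ steps from the ends of the interval. Insert $Q_{n\pm t_0}(t_0)$, for the site $y$, on the two sides of $\langle\chi,Q_n^\perp(t)\chi\rangle$. This changes the expression by at most $2\varepsilon$. Hence (19) gives

$$
\|\mathbf 1(|\phi_n(y)|>R)\chi\|^2\le2\varepsilon+CR^{-b}\qquad(R\ge1),\tag{21}
$$

where $C$ does not depend on $R_0$.

**(b) Confinement spreads to the neighbours.** Let $\chi$ be $(\varepsilon,R_0)$-confined at $x$. Take $f=\delta_x$, $W_\pm=R_0$ and $w=\mathbf 1(|q_n|\le R_0,\ |J_n|>R_1)$. For large $R_1$, (10) gives $\|Q_+wQ_-\|\le\varepsilon^2$. Then $\|w\chi\|\le5\varepsilon$ by (13), and so

$$
\|\mathbf 1(|J_n|>R_1)\chi\|\le6\varepsilon .
$$

Next take $f(y)=\kappa_{xy}/\sqrt\beta$, so that $J_n=\sqrt\beta\,\phi_n(f)$. Put $W_\pm=R_1/\sqrt\beta$ and $w=\mathbf 1(|\phi_n(y)|>R_2)$, where $y$ is a neighbour of $x$. For large $R_2$, (11) and (12) give $\|Q_+wQ_-\|\le\varepsilon^2$. By (13), $\|w\chi\|\le25\varepsilon$.

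Thus $\chi$ is $(25\varepsilon,R_2)$-confined at every neighbour, on an interval shortened by two steps at each end. The radius $R_2$ depends only on $\varepsilon,R_0,V,\Delta,\kappa_\pm$.

**(c) The equation of motion improves the tails.** Let $m_k(R)$ be the maximum of $\|\mathbf 1(|\phi_n(y)|>R)\chi\|$ over $|n|\le k+1$ and over sites $y$ within graph distance $k$ of $x$. We claim that, for $R$ larger than a constant,

$$
m_k(R)\le C_1m_{k+1}(R^2)+Ce^{-cR^4}.\tag{22}
$$

Define

$$
\zeta(s)=\frac R{\sqrt\pi}\int_{|\tau|\ge R}e^{-R^2(s-\tau)^2}d\tau .
$$

Then $0\le\zeta\le1$, and $\zeta(s)\ge1/2$ for $|s|\ge R$. Take $f=\delta_y$, $W_\pm=R^2$ and

$$
w=\zeta(\phi_n(y))\prod_{y'}\mathbf 1(|\phi_n(y')|\le R^2),
$$

where $y'$ runs over the neighbours of $y$. We have

$$
\mathbf 1(|\phi_n(y)|>R)\le2w+\sum_{y'}\mathbf 1(|\phi_n(y')|>R^2).
$$

So (22) follows from (13) once we show that $\|Q_+wQ_-\|\le Ce^{-cR^4}$. By (9), we have to estimate

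$$
I(\tau)=\int e^{-R^2(s-\tau)^2-i[V(s)+\xi's]}ds,\qquad|\tau|\ge R,\quad|\xi'|\le(2+\Delta\kappa_+)R^2 .
$$

Consider the rectangle $|\mathrm{Re}\,s-\tau|\le|\tau|/2$, $|\mathrm{Im}\,s|\le\nu|\tau|$, with $\nu\le1/(2d)$. For large $R$, the function $\mathrm{Re}[V'(s)+\xi']$ has constant sign there and modulus at least $c_0|\tau|^3$, with $c_0$ independent of $\nu$. Hence, in either the upper or the lower half of the rectangle,

$$
|e^{-i[V(s)+\xi's]}|\le e^{-c_0|\tau|^3|\mathrm{Im}\,s|}.
$$

Fix $\nu<c_0/2$ and deform the contour onto the boundary of that half. On the horizontal side the integrand is at most $e^{-(c_0\nu-\nu^2)R^2\tau^2}$, because $\tau^2\ge R^2$. On the vertical sides it is at most $e^{-(1/4-\nu^2)R^2\tau^2}$. The rest of the real axis contributes at most $Ce^{-R^2\tau^2/4}$.

Therefore $|I(\tau)|\le C|\tau|e^{-cR^2\tau^2}$. Integration over $|\tau|\geq R$ proves (22). Iterating (22) gives

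$$
m_0(R)\le C_1^k\,m_k(R^{2^k})+C_2e^{-cR^4},\tag{23}
$$

with $C_2$ independent of $k$.

**(d) The improved tails are too small.** Nazarov's uncertainty principle [16], applied to intervals, states that for a canonical pair $q,p$,

$$
\|\chi\|^2\le Ae^{AR^2}\big(\|\mathbf 1(|q|>R)\chi\|^2+\|\mathbf 1(|p|>R)\chi\|^2\big),
$$

with an absolute constant $A$. It extends to vector-valued wave functions by summing over components. For the pair $q_0,q_1$ it gives

$$
m_0(R)\ge3\delta,\qquad 3\delta:=(2A)^{-1/2}e^{-AR^2/2}.
$$

Fix $R$ so large that $C_2e^{-cR^4}<\delta$. Suppose that $\chi$ is $(\varepsilon_*,R_0)$-confined at $x$ on a sufficiently long interval centred at $0$. Applying (b) up to $k$ times and then (a), we get

$$
m_k(R^{2^k})\le(2\cdot25^k\varepsilon_*)^{1/2}+CR^{-b2^{k-1}}.
$$

Choose $k$ such that $C_1^kCR^{-b2^{k-1}}<\delta$, and then $\varepsilon_*$ such that $C_1^k(2\cdot25^k\varepsilon_*)^{1/2}<\delta$. Now (23) gives $m_0(R)<3\delta$, a contradiction.

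The choices of $R,k,\varepsilon_*$ did not involve $R_0$. Only the required length $T$ of the interval depends on it. ∎

### 3.5 Proof of Theorem 1

Fix $t\ge t_*$, let $T$ be given by Lemma 3 for $R_0=2^t$, and let $\psi=L_0\psi$ be a unit vector. Put $n_1=t$. Given $n_i$, Lemma 3 provides $n_{i+1}\in[n_i+t,\,n_i+t+T]$ with

$$
\|Q_{n_{i+1}}(t)Q_{n_i}(t)\psi\|\le(1-\varepsilon_*^2/2)\,\|Q_{n_i}(t)\psi\|.
$$

By (19), $\|Q_m(t)Q_{n_i}^\perp(t)\psi\|\le C2^{-bt}$ for every $m\ge n_i+t$. Induction on $i$ now gives

$$
\|L_m\psi\|\le(1-\varepsilon_*^2/2)^{i-1}+C\varepsilon_*^{-2}2^{-bt}\qquad\text{for }m\ge(i+1)(t+T).
$$

This is uniform in $\psi$, the site and the lattice. Since $\varepsilon_*$ does not depend on $t$, we may take first $t$ and then $i$ large. It follows that $F(m)\to0$, and hence $G(m)\to0$.

By (20),

$$
G(n+m)=2^{-m}G(n)+\sum_{k=1}^m2^{k-m}F(n+k)\le G(n)\Big[2^{-m}+C\sum_{k=1}^m2^{k-m}G(k)\Big].
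$$

The bracket is at most $1/2$ for some fixed $m$. Therefore $F(n)\le G(n)\le Ce^{-\gamma n}$ for some $0<\gamma<\ln2$.

Finally, expand $Q_n(t_1)Q_0(t_0)$ according to the first and the last intermediate times $l\le l'$ at which $L$ occurs. By (18),

$$
\|Q_n(t_1)Q_0(t_0)\|\le C2^{a(t_0+t_1)}\Big[2^{-n}+\sum_{0<l\le l'<n}2^{-(n-l')}F(l'-l)\,2^{-l}\Big]\le C2^{a(t_0+t_1)}e^{-\gamma n}.
$$

This is (7) for $n>0$. Negative $n$ follow by taking adjoints and shifting time. ∎

### 3.6 Proof of Theorem 2

We first show that, at large values, the field is unlikely to decrease. For $n\ge2$ and $k,t_0\ge t_*$,

$$
\|Q_n(k)Q_{n-1}^\perp(k)Q_0(t_0)\|\le C2^{at_0-bk}.\tag{24}
$$

To prove this, expand backwards from time $n-2$ until the first $L$, as in Section 3.3, and keep the factor $2^{a(j_m-j_{m-1})}$ in (15). Here $j_m\le k<j_{m-1}$, so its sum over $j_m$ is bounded. The remaining sums give (24).

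Normalize $f$, and allow the constants to depend also on $f$ and $R$. Define

$$
\varrho_n=\max_{y\in\operatorname{supp}f}|\phi_n(y)|,\qquad B=\mathbf 1(|\phi_{n+1}(f)|\le R),
$$

$$
Z_k=\mathbf 1(2^{k-1}<\varrho_n\le2^k),\qquad D_k=\mathbf 1(\varrho_{n-1}\le2^k).
$$

Suppose first that $\varrho_0\le2^{t_0}$ in the state $\psi$. For large $K$,

$$
\|B\psi\|\le\|\mathbf 1(\varrho_n\le2^K)\psi\|+\sum_{k>K}\big(\|BZ_kD_k\|+\|Z_kD_k^\perp\psi\|\big).
$$

Theorem 1 bounds the first term. The set defining $Z_k$ meets every line in at most two intervals, and $|\partial_f^2U|\ge c4^k$ on it by (12). Also $|\phi_{n-1}(f)|\le C2^k$ on the range of $D_k$. Thus (11) gives $\|BZ_kD_k\|\le C2^{-k/2}$.

For the last term, order the support of $f$ and write

$$
D_k^\perp=\sum_yE_y\,\mathbf 1(|\phi_{n-1}(y)|>2^k),\qquad E_y=\prod_{y'<y}\mathbf 1(|\phi_{n-1}(y')|\le2^k).
$$

The projection $E_y$ commutes with $\phi_n(y)$, and $Z_k=Z_k\mathbf 1(|\phi_n(y)|\le2^k)$. So (24), applied at each $y$, gives $\|Z_kD_k^\perp\psi\|\le C2^{at_0-bk}$.

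For an arbitrary state we conclude that

$$
\|B\psi\|\le C\big(2^{a(K+t_0)}e^{-\gamma n}+2^{-K/2}+2^{at_0-bK}\big)+\|\mathbf 1(\varrho_0>2^{t_0})\psi\|.
$$

Take $K=\lceil\gamma n\rceil$ and $t_0=\lceil K/16\rceil$. The first three terms decay exponentially. The last tends to zero, and it does so exponentially if the second moments are finite. ∎

### 3.7 Removing the regulator

The constants above depend on the spacing $h$, so the limit $M\to\infty$ on the cylinder needs a separate argument. For even $M$ put

$$
e(x)=M^{-1/2},\qquad e'(x)=(-1)^xM^{-1/2},\qquad X_n=\phi_n(e),\qquad Y_n=\phi_n(e').
$$

The spatial average of $\Phi_n$ is $(\eta/2\pi)^{1/2}X_n$, and $Y_n$ is the highest mode.

**Theorem 3.** *Fix $\eta>0$ and $g>0$ in (1), and allow any bare mass with $\mu_M^2/M^2\to0$. Suppose that, in a sequence of states with $M\to\infty$, the probabilities of $|X_1|>\sqrt M$ and of $|Y_0|>\sqrt M$ tend to zero. Then $\mathrm{Prob}(|X_3|\le R)\to0$ for every $R$.*

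The hypothesis holds, for example, whenever these two initial fields have variances bounded independently of $M$.

*Proof.* From (3),

$$
\partial_e^2U=\eta^2\mu_M^2-2+\frac{g\eta^3}{4\pi}\sum_x\phi(x)^2,\qquad \partial_{e'}^2U=\partial_e^2U+\frac{\eta^2M^2}{\pi^2}.
$$

For large $M$, the second expression is at least $cM^2$ everywhere. The first is at least $cM^2$ wherever $|\phi(e')|>M$. Here $c$ is independent of $M$, and the constant in (11) depends only on the number of intervals. Thus

$$
\|\mathbf 1(|Y_2|\le M)\,\mathbf 1(|Y_0|\le\sqrt M)\|\le CM^{-1/4},
$$

$$
\|\mathbf 1(|X_3|\le R)\,\mathbf 1(|Y_2|>M)\,\mathbf 1(|X_1|\le\sqrt M)\|\le CR^{1/2}M^{-3/4}.
$$

The first bound shows that $|Y_2|>M$ with probability tending to one. The second then gives the claim. ∎

## 4 Conclusions and remarks

The one-loop violation found in [5] comes from non-oscillating modes and disappears when they are absent. We have shown that eliminating them does not restore unitarity in the physical sector. At every nonzero coupling, all probability leaves that sector and no vacuum exists. The rate in Theorem 1 does not deteriorate with the volume. Removing the regulator at fixed positive coupling makes the loss of the zero mode immediate.

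There is no conflict with the unitary evolution operators of [7,8]. Total probability is conserved at every finite time, but it moves to arbitrarily large fields. Theorem 1 also applies to the Strang-split $\Phi^4$ circuit of [8], whose action has the form (2).

The effect is of quantum origin, since the classical equation derived from (1) has the solution $\Phi=0$. The uncertainty principle forces tails that are at least Gaussian. The equation of motion would make the tails of a confined field smaller than that, and Lemma 2 prevents an escaped field from returning.

Two steps of the proof have precedents. Estimating long products of cutoffs follows the pattern of the dispersion estimates for open quantum systems [17]. Excluding a bound state by first proving that it decays too fast is the strategy of Froese and Herbst [18].

We have not estimated $\gamma$, which may be extremely small for weak coupling or a short time step. The results therefore do not contradict the continuous-time limit at fixed physical time. They also do not cover star-product vertices, which are nonlocal in time, the different discretization of [9], or bounded interactions and compact fields. A discrete-time scalar theory with a vacuum must lie outside the class (2).
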